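\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\PGL}{{\rm PGL}}
\newcommand{\LL}{{\rm L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{The depth of an alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness, Liebeck and Shalev proved that every alternating group has an unrefinable chain of subgroups of length at most $23$. We give a simpler proof, with no exceptional primes, by moving the argument to symmetric groups. Like theirs, it uses the ternary Goldbach theorem and a consequence of the classification of finite simple groups. We then show that boundedness of the depth requires neither: a second, elementary argument gives an absolute bound, though not the number $23$.
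\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group. A chain of subgroups
\[
G = G_0 > G_1 > \cdots > G_t = 1
\]
is \emph{unrefinable} if no further subgroup can be inserted in it. The least $t$ for which such a chain exists is the \emph{depth} $\lambda(G)$. For instance, the chain $S_4>S_3>C_3>1$ shows that $\lambda(S_4)\leqs 3$.

Our subject is the following theorem of Burness, Liebeck and Shalev \cite[Theorem 2]{BLS}, on which their general bounds for groups of Lie type also rest.

\begin{theorem}\label{t:1}
Every alternating group has depth at most $23$.
\end{theorem}

The proof in \cite{BLS} uses Helfgott's three primes theorem \cite{H} to descend from $A_n$ to a product of three groups $A_{p+1}$, and continues through the subgroups $\LL_2(p)$. Their maximality is taken from the work of Liebeck, Praeger and Saxl \cite{LPS}. It fails for $p=7,11,23$, and these primes are treated separately.

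We keep the idea of three projective lines from \cite{BLS}, but leave the alternating groups at the first step, through $A_n>S_{n-2}$. In a symmetric group, set stabilizers are direct products, and their overgroups can be read off from transpositions. Moreover, $\PGL_2(p)$ is maximal in $S_{p+1}$ for every $p\geqs 5$, a fact which needs the list of multiply transitive groups but not \cite{LPS}. Finally, one subgroup $S_4$ of $\PGL_2(p)$ serves for all odd $p$. The exceptional primes disappear, and the theorem follows from a single chain of inequalities.

This proof does not remove the two deep ingredients of \cite{BLS}, namely Helfgott's theorem and the classification of finite simple groups. Our second proof removes both, at the cost of the constant.

\begin{theorem}\label{t:2}
There is an absolute constant $C$ such that $\lambda(A_n)\leqs C$ for all $n$. This can be proved without the classification, and with no information on the distribution of primes beyond the inequalities of Chebyshev and Brun--Titchmarsh.
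\end{theorem}

We have not been able to reach $23$ by these elementary means, so only the first proof gives the theorem at full strength.

The second proof replaces projective lines by projective planes, where the maximality statements we need predate the classification. It also exploits the fact that degrees can be multiplied, as well as added, at bounded cost. This reduces Theorem \ref{t:2} to the following statement, which is easy precisely because products are allowed.

\begin{propn}\label{p:3}
Put $f(t)=t^2+t+1$, and let $\mathcal{Y}$ be the set of integers $f(p)+f(p')$ with $p,p'$ odd primes. There is a constant $h$ such that every positive integer is a sum of at most $h$ terms, each equal to $1$ or to a product of two members of $\mathcal{Y}$.
\end{propn}

The proof follows Schnirelmann's plan \cite{Sch} of deducing positive density from a second moment. The use of bilinear structure to bound exponential sums goes back to Vinogradov, and we apply it in a form due to Bombieri and Iwaniec \cite{BI}.

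Shortest unrefinable chains were studied before \cite{BLS}. Kohler \cite{K} showed that the depth of a soluble group equals its chief length, and Shareshian and Woodroofe \cite{SW} showed that for an insoluble group it exceeds the chief length by at least $2$. Further results on depth appear in \cite{BLS2}. By contrast with Theorem \ref{t:1}, the longest chains in $A_n$ have length about $3n/2$, as shown in \cite{CST}. We know of no earlier classification-free proof that $\lambda(A_n)$ is bounded.

Section \ref{s:prel} contains two lemmas common to both arguments, and the proofs follow in Section \ref{s:proofs}. The proof of Theorem \ref{t:1} is complete at the end of Section \ref{ss:1}. Throughout, $p$ denotes a prime and $\LL_d(p)={\rm PSL}_d(p)$.

\section{Preliminaries}\label{s:prel}

Descending in one factor at a time gives
\begin{equation}\label{e:prod}
\lambda(G\times H)\leqs \lambda(G)+\lambda(H).
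\end{equation}
We also use a classical observation. Given $H\leqs S_n$, write $i\sim j$ if $i=j$ or $(i\,j)\in H$. This is an equivalence relation, and we call its classes the \emph{transposition classes} of $H$. They are permuted by $H$, and if there is only one then $H=S_n$.

\begin{lem}\label{l:sum}
Let $n\geqs 6$ and $a,b\geqs 1$.
\begin{itemize}
\item[{\rm (i)}] $\lambda(A_n)\leqs \lambda(S_{n-2})+1$.
\item[{\rm (ii)}] $\lambda(S_{a+b})\leqs \lambda(S_a)+\lambda(S_b)+2$, and $2$ may be replaced by $1$ if $a\neq b$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Being $4$-transitive, $A_n$ has two orbits on ordered pairs of distinct $2$-sets: the intersecting pairs and the disjoint pairs. Each orbit defines a connected graph, so $A_n$ is primitive on $2$-sets. The stabilizer of a $2$-set is therefore maximal, and it is isomorphic to $S_{n-2}$.

(ii) If $S_a\times S_b\leqs H<S_{a+b}$, then the transposition classes of $H$ are the two orbits of $S_a\times S_b$. Since $H$ permutes them, either $H=S_a\times S_b$, or $a=b$ and $H=S_a\wr S_2$. Now apply \eqref{e:prod}.
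\end{proof}

\begin{lem}\label{l:pgl}
For every prime $p$ we have $\lambda(\PGL_2(p))\leqs 5$.
\end{lem}

\begin{proof}
For $p\leqs 3$ the group is $S_3$ or $S_4$, so let $p\geqs 5$. The signed permutation matrices of determinant $1$ form a subgroup $S_4$ of ${\rm SO}_3(p)\cong\PGL_2(p)$. By Dickson's theorem \cite[Chapter XII]{D}, a proper subgroup of $\PGL_2(p)$ other than $\LL_2(p)$ is metacyclic or isomorphic to $A_4$, $S_4$ or $A_5$. Hence only $\LL_2(p)$ can lie strictly between $S_4$ and $\PGL_2(p)$, and $\lambda(\PGL_2(p))\leqs 2+\lambda(S_4)\leqs 5$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:1}}\label{ss:1}

We quote two results, which are used only in this subsection. The second depends on the classification.
\begin{itemize}
\item[(a)] Every odd integer $N\geqs 7$ is a sum of three primes \cite{H}.
\item[(b)] If a primitive group $H$ of degree $n$ contains a nontrivial cycle with exactly two fixed points, then either $H\geqs A_n$, or $n=q+1$ for a prime power $q$ and $\PGL_2(q)\leqs H\leqs {\rm P\Gamma L}_2(q)$ \cite[Theorem 1.2]{J}.
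\end{itemize}

\begin{lem}\label{l:line}
For every prime $p$ we have $\lambda(S_{p+1})\leqs 6$.
\end{lem}

\begin{proof}
We may assume that $p\geqs 5$. The group $\PGL_2(p)={\rm P\Gamma L}_2(p)$ is primitive on the projective line. Multiplication by a primitive root is a $(p-1)$-cycle, which fixes two points and is an odd permutation. So (b) shows that $\PGL_2(p)$ is maximal in $S_{p+1}$, and Lemma \ref{l:pgl} applies.
\end{proof}

If $n\leqs 11$, then $|A_n|$ divides $2^7\cdot 3^4\cdot 5^2\cdot 7\cdot 11$, so every chain has length at most $15$. If $n\geqs 12$, apply (a) to whichever of $n-5$ and $n-6$ is odd. This gives integers $a\leqs b\leqs c$, each one more than a prime, with $a+b+c\in\{n-2,n-3\}$. Since $\lambda(S_1)=0$ and $a\neq b+c$, Lemmas \ref{l:sum} and \ref{l:line} yield
\begin{align*}
\lambda(A_n) &\leqs 1+\lambda(S_{n-2}) \leqs 2+\lambda(S_{a+b+c}) \leqs 3+\lambda(S_a)+\lambda(S_{b+c})\\
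&\leqs 5+\lambda(S_a)+\lambda(S_b)+\lambda(S_c)\leqs 23.
\end{align*}
This proves Theorem \ref{t:1}. \qed

\subsection{Proof of Theorem \ref{t:2}}

Let $p$ be odd, and let $\LL_3(p)$ act on the $n=f(p)$ points of the projective plane. In place of (b) we use two facts that are independent of the classification.
\begin{itemize}
\item[(c)] A subgroup of $S_n$ containing $\LL_3(p)$ either contains $A_n$ or lies in ${\rm P\Gamma L}_3(p)=\PGL_3(p)$ (Kantor and McDonough \cite{KM}).
\item[(d)] The stabilizer in $\LL_3(p)$ of a nonsingular conic is a maximal subgroup isomorphic to $\PGL_2(p)$ (Mitchell \cite{M}).
\end{itemize}

\begin{lem}\label{l:plane}
For every odd prime $p$ we have $\lambda(S_{f(p)})\leqs 9$.
\end{lem}

\begin{proof}
The simple group $\LL_3(p)$ has index $1$ or $3$ in $\PGL_3(p)$, so the latter consists of even permutations. By (c) and (d), no subgroup can be inserted in
\[
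S_{f(p)}>A_{f(p)}>\PGL_3(p)\geqs \LL_3(p)>\PGL_2(p).
\]
Now use Lemma \ref{l:pgl}.
\end{proof}

The next lemma combines standard facts about wreath products. We include their proofs.

\begin{lem}\label{l:mult}
If $a,b\geqs 5$, then $\lambda(S_{ab})\leqs\lambda(S_a)+\lambda(S_b)+4$.
\end{lem}

\begin{proof}
Let $W=S_a\wr S_b$ and $N=(A_a)^b$. Let $D\cong S_a\times S_b$ be generated by the constant tuples $(g,\ldots,g)$ and the top group $S_b$. By \eqref{e:prod}, it suffices to show that at most one subgroup can be inserted in
\[
S_{ab}>W>ND>D.
\]

First let $W\leqs H<S_{ab}$. The transposition classes of $H$ are unions of blocks of $W$. As $W$ is $2$-transitive on the blocks, the classes are the blocks themselves, so $H=W$.

Next, the subgroups between $ND$ and $W$ correspond to the $S_b$-submodules of $(S_a/A_a)^b=\mathbb{F}_2^b$ that contain the constant vectors. If such a submodule contains a vector $v$ with $v_i\neq v_j$, then it contains $v+v^{(i\,j)}$, which has weight $2$. It therefore contains all vectors of even weight. So at most one subgroup lies strictly between $ND$ and $W$.

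Finally let $D<H\leqs ND$. Then $H\cap N$ contains a non-constant tuple $u$, say with $u_1\neq u_2$. Multiplying $u$ by the inverse of $u^{(1\,2)}$ gives $(g,g^{-1},1,\ldots,1)\in H$ with $1\neq g\in A_a$. As $A_a$ is non-abelian and simple, some conjugate $k$ of $g$ does not commute with $g$. Conjugation by $D$ gives $(k,1,k^{-1},1,\ldots,1)\in H$. The commutator of these two tuples is $([g,k],1,\ldots,1)$, and its $D$-conjugates generate $N$. Hence $H=ND$.
\end{proof}

By Lemmas \ref{l:sum}(ii) and \ref{l:plane}, we have $\lambda(S_y)\leqs 20$ for all $y\in\mathcal{Y}$. Lemma \ref{l:mult} then gives $\lambda(S_{yy'})\leqs 44$ for all $y,y'\in\mathcal{Y}$. Proposition \ref{p:3}, which is proved below, and Lemma \ref{l:sum}(ii) now give $\lambda(S_n)\leqs 44h+2(h-1)$ for all $n$. Theorem \ref{t:2} follows from Lemma \ref{l:sum}(i). \qed

\subsection{Proof of Proposition \ref{p:3}}

Write $e(t)=e^{2\pi it}$. All implied constants are absolute. We need the following standard tools.
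\begin{itemize}
\item[(e)] For $X\geqs 2$, there are $\gg X/\log X$ primes in $(X,2X]$ (Chebyshev). An interval of length $L>q$ contains $\ll L/(\varphi(q)\log(L/q))$ primes in each reduced class modulo $q$ (Brun--Titchmarsh; see \cite[Theorem 2]{MV}).
\item[(f)] If a set of positive integers contains $1$ and has positive lower density, then every positive integer is a sum of boundedly many of its elements \cite{Sch}.
\item[(g)] Let $x,y$ be independent random vectors in $\mathbb{R}^2$ taking finitely many values, with $|x_i|\leqs R_i$ and $|y_i|\leqs T_i$, where $R_i,T_i>0$. Let $x',y'$ be independent copies of them. Then
\[
|\E\, e(x\cdot y)|^2\ll (1+R_1T_1)(1+R_2T_2)\,P_xP_y,
\]
where $P_x$ is the probability that $|x_i-x_i'|\leqs 1/(2T_i)$ for $i=1,2$, and $P_y$ is the probability that $|y_i-y_i'|\leqs 1/(2R_i)$ for $i=1,2$. This is the double large sieve inequality \cite[Lemma 2.4]{BI}.
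\end{itemize}

Let $X$ be a large integer and put $U=14X^2$. Choose primes $p,p'\in(X,2X]$ uniformly and independently, and set $Y=f(p)+f(p')$. Then $Y\in\mathcal{Y}$ and $Y\leqs U$. We first show that $Y$ is not concentrated on any arithmetic progression.

\begin{lem}\label{l:spread}
Let $q,K$ be positive integers with $qK\leqs 2U$. For every integer $c$,
\[
\PP\bigl(Y\equiv c \bmod q \ \text{ and }\ |Y-c|\leqs U/K\bigr)\ll (qK)^{-3/4}.
\]
\end{lem}

\begin{proof}
The equation $f(s)+f(t)=m$ is equivalent to $(2s+1)^2+(2t+1)^2=4m-6$. By the divisor bound for sums of two squares, it has $O(m^{1/20})$ integer solutions.

Suppose that $qK\geqs X^{1/2}$. The event allows $O(X^2/(qK))$ values of $Y$. By (e), each has probability $\ll X^{1/10}(\log X/X)^2\ll X^{1/8-2}$. The total is $\ll X^{1/8}/(qK)\leqs (qK)^{-3/4}$.

Now suppose that $qK<X^{1/2}$, and cut $(X,2X]$ into $K$ intervals of length $X/K$. Since $p>q$ and $X/(qK)>X^{1/2}$, it follows from (e) that $p$ lies in a given interval and a given class modulo $q$ with probability $\ll 1/(K\varphi(q))$. The same holds for $p'$. We count the intervals and classes allowed by the event.

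For $s,t\in(X,2X]$ we have $2X|s-t|\leqs|f(s)-f(t)|\leqs 5X|s-t|$. So once the interval containing $p$ is chosen, the condition $|Y-c|\leqs U/K$ confines $p'$ to $O(1)$ intervals. This allows $O(K)$ pairs of intervals.

If $0\leqs s,t<q$, then $1\leqs f(s)+f(t)\leqs 2q^2$, and this range contains $2q$ integers congruent to $c$. This allows $O(q^{11/10})$ pairs of classes. As $\varphi(q)\gg q^{19/20}$, the probability of the event is
\[
\ll \frac{Kq^{11/10}}{(K\varphi(q))^2}\ll (qK)^{-3/4}. \qedhere
\]
\end{proof}

Let $Y_1,\ldots,Y_{10}$ be independent copies of $Y$, and put
\[
F(\alpha)=\E\, e(\alpha Y_1Y_2),\qquad Z=Y_1Y_2+Y_3Y_4+\cdots+Y_9Y_{10}.
\]
By Dirichlet's approximation theorem, each $\alpha\in\mathbb{R}/\mathbb{Z}$ can be written as $a/q+\beta$ with $1\leqs a\leqs q\leqs U$, $(a,q)=1$ and $|\beta|\leqs 1/(qU)$. Set $K=1+\lfloor U^2|\beta|\rfloor$, so that $qK\leqs 2U$. We claim that
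\begin{equation}\label{e:decay}
|F(\alpha)|^2\ll (qK)^{-1/2}.
\end{equation}

With braces denoting fractional parts, apply (g) to
\[
x=(\{aY_1/q\},\,\beta Y_1),\qquad y=(q\{Y_2/q\},\,Y_2),
\]
taking $(R_1,R_2)=(1,K/U)$ and $(T_1,T_2)=(q,U)$. Note that $x\cdot y\equiv\alpha Y_1Y_2 \bmod 1$. The event defining $P_y$ forces $Y_2\equiv Y_2' \bmod q$ and $|Y_2-Y_2'|\leqs U/K$. Likewise, the event defining $P_x$ forces $Y_1\equiv Y_1'\bmod q$ and $|Y_1-Y_1'|\leqs U/K$. This last inequality is automatic if $K=1$, and otherwise follows from $|\beta|\geqs K/(2U^2)$. Conditioning on the primed variables and using Lemma \ref{l:spread}, we get $P_x,P_y\ll(qK)^{-3/4}$. Since $(1+R_1T_1)(1+R_2T_2)\leqs 4qK$, this proves \eqref{e:decay}.

The points $\alpha$ that give a particular pair $(q,K)$ lie in a set of measure at most $2q/U^2$. Since $\E\, e(\alpha Z)=F(\alpha)^5$, Parseval's identity and \eqref{e:decay} yield
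\[
\sum_m \PP(Z=m)^2=\int_0^1|F(\alpha)|^{10}\,d\alpha\ll\sum_{q,K\geqs 1}\frac{q}{U^2}\,(qK)^{-5/2}\ll U^{-2}.
\]
By the Cauchy--Schwarz inequality, $Z$ takes $\gg U^2$ distinct values, all of which are at most $5U^2$. This holds with $U=14X^2$ for every large integer $X$. Hence the integers $y_1y_2+\cdots+y_9y_{10}$ with $y_i\in\mathcal{Y}$ form a set of positive lower density. Adjoining $1$ to this set and applying (f) proves Proposition \ref{p:3}. \qed

\end{document}
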